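\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tL}{\widetilde L}
\newcommand{\tb}{\widetilde b}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\diver}{div}

\begin{document}
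\title{Stability of sheared magnetic fields at critical regularity\\ for the 2D viscous non-resistive MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two dimensional incompressible viscous non-resistive magnetohydrodynamics near a field $(\xi(x_2),0)$ with $\inf\xi>0$ and arbitrarily large shear. On the strip $\T\times\R$ we prove global well-posedness and asymptotic stability for all perturbations that are small in the critical space $B^1_{2,1}$, hence for small perturbations in $H^s$ for every $s>1$. No low-frequency condition is imposed. For data in $H^s$, the field converges at the rate $t^{-s/2}$ to a rearrangement of the initial field. The smallness space and the rate are both optimal. If $\xi$ is bounded, the velocity may have one derivative less and may contain an arbitrarily large shear flow. We also prove stability on $\R^2$, for bounded profiles and square integrable perturbations of the flux function. The proofs use coordinates that follow the magnetic field lines but not the fluid particles.
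\end{abstract}

\tableofcontents

\section{Introduction}

A viscous, incompressible and perfectly conducting planar fluid is described by the non-resistive magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\begin{cases}
\p_tu+u\cdot\na u-\Delta u+\na p=b\cdot\na b,\\
\p_tb+u\cdot\na b=b\cdot\na u,\\
\diver u=\diver b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{cases}\qquad x\in\Omega .
\end{equation}
Here $u=(u^1,u^2)$ is the velocity, $b=(b^1,b^2)$ the magnetic field and $p$ the total pressure. The domain $\Omega$ is the strip $\T\times\R$, with $\T=\R/\mathbb Z$, or the plane $\R^2$.

On the plane, \eqref{MHD} has a unique local solution for data in $B^0_{2,1}\times B^1_{2,1}$ \cite{CMRR,LTY}, and it is ill-posed in $L^2\times H^1$ \cite{CNY}. Global solutions near a nonzero constant field were obtained in \cite{LXZ,RWXZ,Zh} under additional structural or low-frequency hypotheses. Ding, Pan and Zhu \cite{DPZ} showed that smallness in $H^2(\R^2)$ is enough.

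Every sheared field $\xi(x_2)e_1$ is also an equilibrium. Its nonlinear stability on the strip was proved by Cai, Han and Zhao \cite{CHZ}. They assume $\inf\xi>0$ and $\xi'\in H^{a+1}$ for an integer $a\ge3$, and they require
\begin{equation}\label{old}
\|u_0\|_{H^a}+\|b_0-\xi e_1\|_{H^{a+1}}
+\Big\|\p_2^{-1}\int_\T u_0^1\,\mathrm dx_1\Big\|_{L^2(\R)}\ll1 .
\end{equation}
The solution is then global, and the field relaxes at the rate $t^{-a/2}$ in Lagrangian coordinates. They also treat $\T^2$, where the last term is not needed. On $\T^2$, Cai and Song \cite{CS} gave an Eulerian proof for perturbations in $H^s$ with $s\ge5$. For the analogous question for Moffatt's relaxation equation, see \cite{MN}.

The last term in \eqref{old} excludes every integrable velocity with nonzero horizontal momentum. We remove it, and we lower the regularity to the critical one. We also treat the plane, for which we know of no earlier nonlinear stability result for \eqref{MHD} near a non-constant profile.

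\subsection{Reformulation of the problem}\label{sec:reform}

Fix an integer $k\ge2$ and constants $m,L>0$. We assume throughout that
\begin{equation}\label{xi}
\xi\ge m,\qquad \|\xi'\|_{W^{k,\infty}(\R)}\le L,\qquad\text{and also }\ \xi\le L\ \text{ if }\Omega=\R^2 .
\end{equation}
Write $H=b-\xi e_1$ and $\na^\perp=(-\p_2,\p_1)$. On the strip, $\av f$ is the average of $f$ in the first variable.

Suppose that $H_0\in L^2$ is continuous and $|H_0|\le m/2$. Then $b_0=-\na^\perp\psi_0$ for a flux function $\psi_0$. On the strip $\psi_0$ is periodic, because $\av{b_0^2}$ is constant and square integrable. Since $\p_2\psi_0\ge m/2$, the level sets of $\psi_0$ are graphs over the $x_1$-axis. We label these field lines by $c\in\R$, the line with label $c$ being $\{\psi_0=\Psi(c)\}$. The increasing function $\Psi$ is chosen as follows.
\begin{itemize}
\item On the strip, the label of a line is its mean height. Thus $\Psi(x_2)$ is the area-preserving monotone rearrangement of $\psi_0$.
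\item On the plane, we assume $H_0=\na^\perp\phi_0$ with $\phi_0\in L^2$, and take $\Psi(c)=\int_0^c\xi$ and $\psi_0=\Psi(x_2)-\phi_0$.
\end{itemize}
Set
\[
\gamma=\Psi',\qquad \beta=\gamma-\xi .
\]
On the plane $\beta=0$. On the strip, $\gamma(c)$ is the harmonic mean of $b_0^1$ on the line with label $c$. Up to relabelling, it is the limit profile found in \cite{CHZ}.

Let $\zeta$ solve $\p_t\zeta+u\cdot\na\zeta=0$ with $\zeta(0)=\Psi^{-1}(\psi_0)$. The flux function is transported, so $b=-\gamma(\zeta)\na^\perp\zeta$. As long as $\p_2\zeta>0$, we define the \emph{flux coordinates} $y$ by
\begin{equation}\label{X}
x=X(t,y)=(y_1,\,y_2+\eta(t,y)),\qquad \zeta(t,X(t,y))=y_2 .
\end{equation}
Our magnetic unknowns are
\begin{equation}\label{unknowns}
J=1+\p_2\eta,\qquad \ell=-\log J,\qquad \sigma=\p_1\eta,\qquad
\theta=(\ell,\sigma),\qquad h=\xi(y_2)\theta .
\end{equation}
In these terms, $b\circ X=\gamma(y_2)\,e^{\ell}(1,\sigma)$.

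\subsection{Main results and key ideas}

We abbreviate $B^r_q=B^r_{2,q}(\Omega)$. For $1\le s\le k$ we set $q=1$ if $s=1$ and $q=2$ if $s>1$. Thus
\[
B^s_q=B^1_{2,1}\quad(s=1),\qquad B^s_q=H^s\subset B^1_{2,1}\quad(s>1).
\]
The data are always divergence free, and their size is
\[
N_s=\|(u_0,H_0)\|_{B^s_q}\ \text{ on the strip},\qquad
N_s=\|(u_0,H_0)\|_{B^s_q}+\|\phi_0\|_{L^2}\ \text{ on the plane}.
\]
A solution is called \emph{strong} if, on bounded time intervals,
\[
u\in L^\infty L^2\cap L^1H^2,\quad \na u\in L^1L^\infty,\quad
H\in L^\infty(H^1\cap L^\infty),\quad \na p\in L^1L^2 .
\]

\begin{theorem}\label{th:strip}
Let $\Omega=\T\times\R$ and $1\le s\le k$, and assume \eqref{xi}. There are $\epsilon_*,C>0$, depending only on $s,k,m,L$, with the following property. If $N_s<\infty$ and
\[
\|u_0\|_{B^1_{2,1}}+\|b_0-\xi e_1\|_{B^1_{2,1}}\le\epsilon_*,
\]
then \eqref{MHD} has a unique global strong solution. It satisfies
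\begin{equation}\label{bound}
\sup_{t\ge0}\|(u,H)(t)\|_{B^s_q}+\|\na u\|_{L^2(\R_+;B^s_q)}+\|\gamma-\xi\|_{B^s_q}\le CN_s .
\end{equation}
With $v=u-\av u$, we have for all $t\ge0$
\begin{equation}\label{decay}
(1+t)^s\big(\|v(t)\|_{L^2}^2+\|b(t)-\gamma(x_2)e_1\|_{L^2}^2\big)
+\int_0^t(1+\tau)^s\|(\na v,b^2)\|_{L^2}^2\,\mathrm d\tau\le CN_s^2 .
\end{equation}
Moreover,
\begin{equation}\label{unif}
\|u(t)\|_{L^\infty}+\|b(t)-\gamma(x_2)e_1\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of \cite{CHZ} imply ours with $k=s=a$. The rate $t^{-a/2}$ is therefore obtained without the last term in \eqref{old}, with one derivative less on $b_0$, and with no smallness of the $H^a$ norm. Also, $\xi'$ need not decay, so periodic and linearly growing profiles are allowed. We do not assert the uniform bound on the Lagrangian deformation proved in \cite{CHZ}. An example given there shows that it fails without a low-frequency condition.
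\end{remark}

On the plane, the distance to the equilibrium is measured along the displaced field lines.

\begin{theorem}\label{th:plane}
Let $\Omega=\R^2$ and $1\le s\le k$, and assume \eqref{xi}. There are $\epsilon_*,C>0$, depending only on $s,k,m,L$, such that \eqref{MHD} has a unique global strong solution whenever $N_s<\infty$ and $N_1\le\epsilon_*$. The map \eqref{X} exists for all time, and $Z=(u\circ X,\ b\circ X-\xi(y_2)e_1,\ \na\eta)$ satisfies
\[
\sup_{t\ge0}\|Z(t)\|_{B^s_q}+\|\na u\|_{L^2(\R_+;B^s_q)}\le CN_s,
\qquad \lim_{t\to\infty}\|Z(t)\|_{L^\infty}=0 .
\]
\end{theorem}

For bounded profiles we reach the spaces of the local theory, and the mean flow need not be small.

\begin{theorem}\label{th:large}
Let $\Omega=\T\times\R$ and $1\le s\le k$, and assume \eqref{xi} and $\xi\le L$. For every $f=f(x_2)\in B^0_{2,1}$ there are $\epsilon_f,T_f,C_f>0$ with the following property. If $(u_0,H_0)\in B^{s-1}_q\times B^s_q$ and
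\[
\|u_0-fe_1\|_{B^0_{2,1}}+\|H_0\|_{B^1_{2,1}}\le\epsilon_f,
\]
then \eqref{MHD} has a unique global strong solution, and \eqref{unif} holds. The estimates \eqref{bound} and \eqref{decay} hold on $[T_f,\infty)$, with $N_s$ replaced by $C_f(\|u_0\|_{B^{s-1}_q}+\|H_0\|_{B^s_q})$.
\end{theorem}

Neither the smallness space nor the rate in Theorem~\ref{th:strip} can be improved.

\begin{theorem}\label{th:sharp}
Let $\Omega=\T\times\R$, and let $\xi$ satisfy \eqref{xi}.
\begin{enumerate}
\item[(i)] Let $r>1$. There are $H_0\in C_c^\infty$, arbitrarily small in $B^1_{2,r}$, and $c=c(H_0)>0$, such that every strong solution with $H(0)=H_0$ satisfies
\[
\|b(t)-g(x_2)e_1\|_{L^2}\ge c\,\inf g
\]
for every positive function $g$, as long as it exists. In particular, $B^1_{2,1}$ cannot be replaced by $H^1$.
\item[(ii)] Let $1\le s\le k$. There is $c>0$ such that, for every large $t$, there are $C_c^\infty$ perturbations with $N_s>0$ arbitrarily small and
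\[
\|b(t)-\gamma e_1\|_{L^2}\ge c\,t^{-s/2}N_s .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The optimality in (ii) concerns the magnetic field. The linear computations in \cite{CHZ,CS} suggest that $v$ alone decays one power of $t$ faster, and we do not prove this. On the plane we obtain no rate, and we do not know whether the condition $\phi_0\in L^2$ can be dropped for non-constant $\xi$.
\end{remark}

We now describe the proof. A uniform bound on the Lagrangian deformation is essentially a bound on $\int_0^t\na u$. This is the source of the low-frequency condition in \eqref{old}, and part of the reason for the high regularity. The growing part of the deformation is a sliding of particles along field lines, which the map \eqref{X} does not record. In flux coordinates, the only transport left is $u^1\p_1$, and $\p_1$ is the direction in which the magnetic field is damped.

One term still seems to require $\na u\in L^1_tL^\infty$. It has the form $\int\p_1u^1|\Delta_j\theta|^2$, where $\Delta_j$ is a dyadic block; compare \cite{DPZ}. It disappears when the energy is weighted by $J$, since $\p_tJ+\p_1(Ju^1)=0$. Every remaining nonlinear term contains two factors that are square integrable in time. The estimates then close at the critical regularity without any decay.

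The shear enters the dyadic energy estimates only through the commutator $[\Delta_j,\xi^2]$, which is small at high frequencies. At low frequencies we use an exact energy identity that contains no derivative of the profile. The decay is proved afterwards, by a Lyapunov functional in which the mean flow appears only as a coefficient in $L^2_t$.

Several ingredients have precedents. Level sets and rearrangements were used for the porous media equation in \cite{Park,BJPW}, and level-set coordinates in \cite{BCSW}. The exact identity is of energy--Casimir type \cite{HMRW}. Dyadic energy estimates with a cross term follow Danchin \cite{Dan}. Commutators with the profile are absorbed by lower-order dissipation in \cite{CHZ,CS}. Our $h$ and the multiplier $\p_1\theta$ are nonlinear versions of the unknown and the multiplier used in \cite{CS}.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Superscripts on vectors denote components. Implicit constants depend only on $s,k,m,L$ unless stated otherwise.

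Section~\ref{sec:2} contains the geometric identities and the tools. The pressure is estimated in Section~\ref{sec:3}, and the uniform and time-weighted estimates are proved in Sections~\ref{sec:4} and~\ref{sec:5}. Section~\ref{sec:6} proves Theorems~\ref{th:strip}, \ref{th:plane} and~\ref{th:large}, and Section~\ref{sec:7} proves Theorem~\ref{th:sharp}. The harmonic analysis lemmas are proved in the appendix.

\section{Geometric identities and preliminary estimates}\label{sec:2}

For the a priori estimates of Sections~\ref{sec:2}--\ref{sec:5}, we assume in addition that $\xi$ is smooth and bounded with all its derivatives. We also assume that the data, including $\phi_0$, lie in $H^\infty=\bigcap_nH^n$, and that $(u,H)\in C([0,T];H^\infty)$ is a solution. No constant will depend on these qualitative assumptions or on $T$.

In Sections~\ref{sec:2}--\ref{sec:4}, $u$ and $p$ stand for $u\circ X$ and $p\circ X$, and derivatives are taken in $y$, unless we say otherwise. Put $D_t=\p_t+u^1\p_1$ and
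\[
\sP=\begin{pmatrix}J&0\\-\sigma&1\end{pmatrix},\qquad
\sG=J^{-1}\sP\sP^\top,\qquad
\sM=\Big(1+\frac\beta\xi\Big)^2e^{2\ell}\begin{pmatrix}1&0\\\sigma&1\end{pmatrix}.
\]

\begin{lemma}\label{lem:geo}
In flux coordinates,
\begin{gather}
\p_t\eta=u^2-u^1\sigma,\qquad \p_tJ+\p_1(Ju^1)=0,\qquad
D_t\theta=\p_1u-\sigma\p_1u^1\,e_2,\label{kin}\\
D_tu-J^{-1}\diver(\sG\na u)+J^{-1}\sP^\top\na p=\xi\sM\p_1h,\label{mom}\\
\diver u=\sigma\p_2u^1+(1-J)\p_1u^1,\qquad \diver\theta=(1-J)\p_1\ell .\label{div}
\end{gather}
On the strip, $\av\eta=0$ for all $t$. In Eulerian coordinates, let $\Gamma=\gamma(\zeta)$ and $\tb=b-\Gamma e_1$. Then
\begin{equation}\label{tb}
\p_tu+u\cdot\na u-\Delta u+\na p=b\cdot\na\tb,\qquad
\p_t\tb+u\cdot\na\tb=b\cdot\na u,
\end{equation}
and consequently
\begin{equation}\label{energy}
\frac12\ddt\big(\|u\|^2+\|\tb\|^2\big)+\|\na u\|^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
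The formula for $\p_t\eta$ says that $\zeta$ is transported. The chain rule and the Piola identity give
\[
\p_t+u\cdot\na_x=D_t,\quad \na_x=J^{-1}\sP^\top\na,\quad
\diver_xV=J^{-1}\diver(\sP V),\quad b\cdot\na_x=\gamma J^{-1}\p_1 .
\]
Together with $b\circ X=\gamma e^\ell(1,\sigma)$, these yield \eqref{mom}. The condition $\diver(\sP u)=0$ is the first identity in \eqref{div}. The second follows from $\p_2\sigma=\p_1J=-J\p_1\ell$. Differentiating the formula for $\p_t\eta$, we find
\[
D_t\sigma=\p_1u^2-\sigma\p_1u^1,\qquad D_tJ=\p_2u^2-\sigma\p_2u^1=-J\p_1u^1,
\]
which completes \eqref{kin}.

On the strip, $\p_t\av\eta$ is the flux of $u$ through a field line. It equals the flux through any horizontal circle, and this is zero because $u\in L^2$. Finally, $\Gamma$ is transported and $b\cdot\na_x\Gamma=0$. This gives \eqref{tb}, and testing with $(u,\tb)$ gives \eqref{energy}.
\end{proof}

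Let $S_j=\varrho(2^{-j}D)$ for $j\ge0$, where $0\le\varrho\le1$ is smooth and radial, equals $1$ on the unit ball, and vanishes outside the ball of radius $2$. Set $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. We use the Chemin--Lerner norms \cite{BCD}
\[
\|f\|_{\tL^\rho B^r_q}=\big\|\big(2^{jr}\|\Delta_jf\|_{L^\rho(0,T;L^2)}\big)_{j\ge0}\big\|_{\ell^q},
\]
which dominate the $L^\rho B^r_q$ norms when $\rho\ge q$. Recall that $B^1_1\subset L^\infty$, $B^s_q\subset B^1_1$ and $B^{s-1}_q\subset B^0_1\subset L^2$. The next three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item[(i)] For $0\le r\le k$,
\[
\big\|\big(2^{jr}\|\xi\Delta_jf\|_{L^\rho L^2}\big)_j\big\|_{\ell^q}\simeq\|\xi f\|_{\tL^\rho B^r_q}.
\]
Multiplication by a function in $W^{n,\infty}$ is bounded on $\tL^\rho B^r_q$ for $0\le r<n$. Moreover, $\|\xi\Delta_jf\|\lesssim\|\xi f\|$ and $\|\xi\Delta_jf\|_{L^\infty}\lesssim2^j\|\xi\Delta_jf\|$, and $\|\xi\Delta_jf\|\lesssim2^{-j}\|\xi\Delta_j\na f\|$ if $j\ge1$.
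\item[(ii)] For $j\ge1$,
\[
2^{j(s-1)}\|[\Delta_j,\xi^2]g\|_{L^2L^2}\lesssim2^{-j}\|\xi g\|_{\tL^2B^{s-1}_q}.
\]
\item[(iii)] If $1/\rho_1+1/\rho_2=1$, then
\[
\big\|\big(2^{js}\|\xi[f,\Delta_j]g\|_{L^1L^2}\big)_{j\ge3}\big\|_{\ell^q}
\lesssim\|\na f\|_{\tL^{\rho_1}B^1_1}\|\xi g\|_{\tL^{\rho_2}B^{s-1}_q}
+\|\na f\|_{\tL^{\rho_1}B^s_q}\|\xi g\|_{\tL^{\rho_2}B^0_1}.
\]
The same holds with $\xi$ replaced by $1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:prod}
\begin{enumerate}
\item[(i)] If $r\in\{s-1,s\}$ and $1/\rho=1/\rho_1+1/\rho_2$, then
\[
\|fg\|_{\tL^\rho B^r_q}\lesssim\|f\|_{\tL^{\rho_1}B^1_1}\|g\|_{\tL^{\rho_2}B^r_q}
+\|f\|_{\tL^{\rho_1}B^s_q}\|g\|_{\tL^{\rho_2}B^{r-s+1}_1}.
\]
For $r=s$, the $B^1_1$ norms may be replaced by $L^\infty$ norms.
\item[(ii)] Suppose that $\Phi(y,0)=0$ and $\na_z\Phi\in W^{n,\infty}(\Omega\times\{|z|\le R\})$, with $n\ge2$. There is an absolute constant $c>0$ such that, if $|f|\le cR$ and $s<n$, then
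\[
\|\Phi(\cdot,f)\|_{\tL^\infty B^s_q}\lesssim\|f\|_{\tL^\infty B^s_q}.
\]
At a fixed time this also holds for $s=n$. The constant depends on $R$ and on the norm of $\na_z\Phi$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $X(y)=(y_1,y_2+\eta(y))$ with $\eta\in H^\infty$ and $|\na\eta|\le1/2$. If $s>1$, assume also $\|\na\eta\|_{B^1_1}\le1$. Then
\[
\|f\circ X\|_{B^s_q}\lesssim\|f\|_{B^s_q}+\|f\|_{B^1_1}\|\na\eta\|_{B^s_q}.
\]
\end{lemma}

We can now estimate the new unknowns at the initial time.

\begin{lemma}\label{lem:data}
If $N_1$ is small, then $\eta(0),\beta\in H^\infty$ and
\[
\|(u,h)(0)\|_{B^s_q}+\|\eta(0)\|_{B^s_q}+\|\beta\|_{B^s_q}\lesssim N_s .
\]
On the strip, we also have $\|h(0)\|\lesssim\|H_0\|$.
\end{lemma}

\begin{proof}
We work at $t=0$ and put $d=b_0^1\circ X-\xi(y_2)$. Differentiating $\psi_0\circ X=\Psi(y_2)$ gives
\begin{equation}\label{data}
d=H_0^1\circ X+\xi(y_2+\eta)-\xi(y_2),\qquad
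\xi\sigma=\frac{\xi}{\xi+d}\,H_0^2\circ X,\qquad
\xi\ell=\xi\log\frac{\xi+d}{\xi+\beta}.
\end{equation}
On the strip, $\av\eta=0$, so $\eta$ is controlled by $\sigma$ through the Poincar\'e inequality. The relation $\av J=1$ becomes
\begin{equation}\label{beta}
\beta=\frac{\xi\kappa}{\xi-\kappa},\qquad \kappa=\Big\langle\frac{\xi d}{\xi+d}\Big\rangle .
\end{equation}
On the plane, $\beta=0$ and $\eta=\Phi(y,\phi_0\circ X)$ with $\Phi(y,z)=\Psi^{-1}(\Psi(y_2)+z)-y_2$. Lemma~\ref{lem:prod}(ii) applies to this $\Phi$ because $\xi\le L$.

In both cases these formulas show that $\eta,d,\beta,h$ are $O(N_1)$ in $L^\infty$. By the implicit function theorem, $\na X$ is bounded with all its derivatives. The same formulas then show that the four functions lie in $H^\infty$.

Let $A_s$ be the $B^s_q$ norm of $H_0\circ X$, plus that of $\phi_0\circ X$ on the plane. By \eqref{data} and Lemma~\ref{lem:prod},
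\[
\|\xi\sigma\|_{B^s_q}\lesssim A_s+N_1\|d\|_{B^s_q},\qquad
\|d\|_{B^s_q}\lesssim A_s+\|\eta\|_{B^s_q},\qquad
\|\eta\|_{B^s_q}\lesssim A_s+\|\xi\sigma\|_{B^s_q}.
\]
So these three norms are $O(A_s)$. By \eqref{data} and \eqref{beta}, the norms of $\beta$, $h$ and $\na\eta$ are $O(A_s)$ too. Lemma~\ref{lem:comp} now gives $A_s\lesssim N_s+N_1A_s$, first for $s=1$ and then for $s>1$. Hence $A_s\lesssim N_s$, and Lemma~\ref{lem:comp} also bounds $u_0\circ X$. The last assertion follows from the same inequalities in $L^2$.
\end{proof}

Our energy functionals on $[0,T]$ are
\[
\YY_s=\|(u,h)\|_{\tL^\infty B^s_q}+\|\na u\|_{\tL^2B^s_q},\qquad
\ZZ_s=\|\p_1h\|_{\tL^2B^{s-1}_q},\qquad
\XX_s=\YY_s+\ZZ_s+\|\beta\|_{B^s_q}.
\]
Until the end of Section~\ref{sec:5} we assume that the flux coordinates exist on $[0,T]$ and that
\begin{equation}\label{boot}
\XX_1\le\delta,
\end{equation}
where $\delta>0$ is small. Then $J\simeq1$, $\gamma\simeq\xi$ and $|\tb\circ X|\simeq|h|$. By \eqref{energy},
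\begin{equation}\label{low}
\|(u,h)\|_{L^\infty L^2}+\|\na u\|_{L^2L^2}\lesssim\|(u,h)(0)\| .
\end{equation}

The symbol $\NN$ denotes any coefficient of the form $\phi(h/\xi,\beta/\xi)$ or $\xi\phi(h/\xi,\beta/\xi)$, where $\phi$ is a fixed function, smooth near $0$, with $\phi(0)=0$. Examples are $\xi(J-1)$, $\sG-I$, $\xi(\sM-I)$ and $\tb\circ X$. Since $1/\xi\in W^{k+1,\infty}$, Lemma~\ref{lem:prod}(ii) gives
\begin{equation}\label{N}
\|\NN\|_{\tL^\infty B^s_q}\lesssim\XX_s,\qquad \|\NN\|_{\tL^\infty B^1_1}\lesssim\XX_1 .
\end{equation}

\section{Pressure estimates}\label{sec:3}

We write \eqref{kin} and \eqref{mom} as
\begin{equation}\label{sys}
\p_tu-\Delta u+\na p=\xi^2\p_1\theta+F,\qquad \p_t\theta=\p_1u+K,
\end{equation}
where
\begin{align*}
F&=-u^1\p_1u+(J^{-1}-1)\Delta u+J^{-1}\diver((\sG-I)\na u)\\
&\qquad+(I-J^{-1}\sP^\top)\na p+\xi(\sM-I)\p_1h,\\
K&=-u^1\xi^{-1}\p_1h-\sigma\p_1u^1\,e_2 .
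\end{align*}

\begin{lemma}\label{lem:p}
Under \eqref{boot},
\begin{gather}
\|\na p\|_{\tL^2B^{s-1}_q}+\|\xi\na\sigma\|_{\tL^2B^{s-1}_q}\lesssim\XX_s,\label{p}\\
\|(F,K,\diver\theta)\|_{\tL^2B^{s-1}_q}
+\|(\diver u,\ \xi\sigma\p_1u^1)\|_{\tL^2B^s_q}\lesssim\XX_1\XX_s .\label{rem}
\end{gather}
On the strip, in addition,
\begin{equation}\label{sigma}
\|\xi\sigma\|_{\tL^2B^s_q}\lesssim\XX_s .
\end{equation}
\end{lemma}

\begin{proof}
We have $\xi\na\sigma=(\p_1h^2,-J\p_1h^1)$, so its bound follows from \eqref{N} and Lemma~\ref{lem:prod}(i). On the strip $\av\sigma=0$, and therefore $\|\Delta_j(\xi\sigma)\|\le\|\Delta_j\p_1h\|$. Since $\na(\xi\sigma)=\xi\na\sigma+(\xi'/\xi)\,\xi\sigma e_2$, we obtain \eqref{sigma}.

Let $\mathbb Q=\na\Delta^{-1}\diver$. The field $\na_xp+u\cdot\na_xu-b\cdot\na_xb$ is divergence free in $x$. In flux coordinates this reads
\begin{equation}\label{peq}
\na p=\mathbb Q(\xi\p_1h)+\mathbb Q\big[\xi(\sP\sM-I)\p_1h+(I-\sG)\na p-\sP(u\cdot\na_xu)\big].
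\end{equation}
The projector $\mathbb Q$ commutes with $\Delta_j$ and is bounded on $L^2$. On the plane $\xi\in W^{k+1,\infty}$, so the first term is $O(\XX_s)$ in $\tL^2B^{s-1}_q$. On the strip, where we may not use an upper bound for $\xi$, \eqref{div} gives
\[
\mathbb Q(\xi\p_1h)=\na\Delta^{-1}\p_1\big[2\xi'\,\xi\sigma+\xi(1-J)\p_1h^1\big].
\]
The multiplier $\na\Delta^{-1}\p_1$ is bounded, and \eqref{sigma} yields the same conclusion.

The bracket in \eqref{peq} has the form $\NN\p_1h+\NN\na p+(1+\NN)u\na u$. By Lemma~\ref{lem:prod}(i),
\[
\|\na p\|_{\tL^2B^{s-1}_q}\lesssim\XX_s+\XX_1\|\na p\|_{\tL^2B^{s-1}_q}+\XX_s\|\na p\|_{\tL^2B^0_1}.
\]
We absorb the pressure terms for $s=1$, and then use that case for $s>1$. This proves \eqref{p}.

The functions $\diver u$, $\xi\sigma\p_1u^1$ and $(\sG-I)\na u$ have the form $\NN\na u$. They are $O(\XX_1\XX_s)$ in $\tL^2B^s_q$, by Lemma~\ref{lem:prod}(i) with $r=s$. Every other term of $F$, $K$ and $\diver\theta$ is a product of $\NN$ or $u$ with one of $\na u$, $\Delta u$, $\na p$, $\p_1h$, $\xi^{-1}\p_1h$. Lemma~\ref{lem:prod}(i) with $r=s-1$ completes the proof of \eqref{rem}.
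\end{proof}

\section{The uniform estimate}\label{sec:4}

\begin{proposition}\label{prop:unif}
If \eqref{boot} holds with $\delta$ sufficiently small, then
\[
\XX_s\lesssim\|(u,h)(0)\|_{B^s_q}+\|\beta\|_{B^s_q}.
\]
\end{proposition}

\subsection{Estimate of the magnetic dissipation}

\begin{lemma}\label{lem:Z}
Under \eqref{boot}, $\ZZ_s\lesssim\YY_s+\delta^{1/2}\XX_s$.
\end{lemma}

\begin{proof}
Let $P$ be the identity or one of the $\Delta_j$, $j\ge1$. Apply $P$ to the first equation in \eqref{sys} and test with $P\p_1\theta$. Integration by parts gives
\begin{align*}
\|\xi P\p_1\theta\|^2={}&\ddt(Pu,P\p_1\theta)+(P\p_1u,\,P\p_1u+PK)+(P\p_1p,\,P\diver\theta)\\
&-\big(P\Delta u+PF+[P,\xi^2]\p_1\theta,\ P\p_1\theta\big).
\end{align*}
We integrate in time and use $\xi\ge m$ to obtain
\begin{equation}\label{cross}
\begin{aligned}
\|\xi P\p_1\theta\|_{L^2L^2}\lesssim{}&\|P(u,\p_1\theta)\|_{L^\infty L^2}+\|P(\na u,\Delta u,F,K)\|_{L^2L^2}\\
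&+\|P\na p\|_{L^2L^2}^{1/2}\|P\diver\theta\|_{L^2L^2}^{1/2}+\|[P,\xi^2]\p_1\theta\|_{L^2L^2}.
\end{aligned}
\end{equation}

If $P$ is the identity, the commutator vanishes. Lemma~\ref{lem:p} then gives
\[
\|\xi\p_1\theta\|_{L^2L^2}\lesssim\YY_s+\delta^{1/2}\XX_s .
\]
We use this bound for the blocks $j\le j_0$. For $j>j_0$, multiply \eqref{cross} by $2^{j(s-1)}$ and take the $\ell^q$ norm. By Lemmas~\ref{lem:weight} and~\ref{lem:p},
\[
\ZZ_s\le C_{j_0}(\YY_s+\delta^{1/2}\XX_s)+C2^{-j_0}\ZZ_s,
\]
with $C$ independent of $j_0$. It remains to fix $j_0$ large.
\end{proof}

\subsection{Estimate of the high-frequency energy}

\begin{lemma}\label{lem:Y}
Under \eqref{boot}, for every $j_1\ge3$,
\[
\YY_s\le C_{j_1}\|(u,h)(0)\|_{B^s_q}+C\big(\delta^{1/2}+2^{-j_1/2}\big)\XX_s,
\]
with $C$ independent of $j_1$.
\end{lemma}

\begin{proof}
The blocks $j\le j_1$ are controlled by \eqref{low}. Let $j>j_1$, and write $f_j=\Delta_jf$. By \eqref{kin},
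\[
D_t\theta_j=\p_1u_j+[u^1,\Delta_j]\p_1\theta-\Delta_j(\sigma\p_1u^1)e_2,\qquad
\ddt\int J\xi^2|\theta_j|^2=\int J\xi^2D_t|\theta_j|^2 .
\]
Test the localized first equation of \eqref{sys} with $u_j$, and add. Since $\xi$ does not depend on $y_1$, we have $(\xi^2\p_1\theta_j,u_j)+(\xi^2\theta_j,\p_1u_j)=0$. Therefore
\begin{equation}\label{block}
\frac12\ddt\int\big(|u_j|^2+J\xi^2|\theta_j|^2\big)+\|\na u_j\|^2=I_1+\dots+I_5,
\end{equation}
where
\begin{gather*}
I_1=([\Delta_j,\xi^2]\p_1\theta,u_j),\qquad I_2=(F_j,u_j)+(p_j,\Delta_j\diver u),\qquad
I_3=\int\xi^2(J-1)\theta_j\cdot\p_1u_j,\\
I_4=\int J\xi^2\theta_j\cdot[u^1,\Delta_j]\p_1\theta,\qquad
I_5=-\int J\xi^2\sigma_j\,\Delta_j(\sigma\p_1u^1).
\end{gather*}

We say that a term $I$ has \emph{size} $A$ if $\int_0^T|I|\,\mathrm dt\lesssim2^{-2js}c_j^2A$, where $(c_j)_{j>j_1}$ lies in the unit ball of $\ell^q$. This is the case if $\int_0^T|I|\lesssim2^{-2js}a_ja_j'$ and $\|a\|_{\ell^q}\|a'\|_{\ell^q}\lesssim A$.

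\medskip\noindent\textbf{Estimate of $I_1$ and $I_2$.}
We have $\|u_j\|\lesssim2^{-j}\|\na u_j\|$ and $\|p_j\|\lesssim2^{-j}\|\na p_j\|$. By Lemma~\ref{lem:weight}(ii), $I_1$ has size $2^{-j_1}\XX_s^2$. By Lemma~\ref{lem:p}, $I_2$ has size $\XX_1\XX_s^2$.

\medskip\noindent\textbf{Estimate of $I_3$.}
Integrating by parts in $y_1$, we get
\begin{align*}
|I_3|&\le\big(\|\xi\p_1J\|\,\|\xi\theta_j\|_{L^\infty}+\|\xi(J-1)\|_{L^\infty}\|\xi\p_1\theta_j\|\big)\|u_j\|\\
&\lesssim\big(\|\p_1h\|\,\|\xi\theta_j\|+\|h\|_{L^\infty}2^{-j}\|\xi\p_1\theta_j\|\big)\|\na u_j\| .
\end{align*}
Since $\|\p_1h\|_{L^2L^2}+\|h\|_{L^\infty L^\infty}\lesssim\XX_1$, this term has size $\XX_1\XX_s^2$.

\medskip\noindent\textbf{Estimate of $I_4$ and $I_5$.}
We have
\[
\int_0^T|I_4|\lesssim\|\xi\theta_j\|_{L^\infty L^2}\|\xi[u^1,\Delta_j]\p_1\theta\|_{L^1L^2},\quad
\int_0^T|I_5|\lesssim2^{-j}\|\xi\na\sigma_j\|_{L^2L^2}\|\xi\Delta_j(\sigma\p_1u^1)\|_{L^2L^2}.
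\]
Both terms have size $\XX_1\XX_s^2$. For $I_4$ this follows from Lemma~\ref{lem:weight}(iii) with $\rho_1=\rho_2=2$. For $I_5$ it follows from Lemma~\ref{lem:p} and Lemma~\ref{lem:weight}(i).

\medskip
Now integrate \eqref{block} in time, take square roots, multiply by $2^{js}$, and take the $\ell^q$ norm over $j>j_1$. Lemma~\ref{lem:weight}(i) gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
By Lemmas~\ref{lem:Z} and~\ref{lem:Y},
\[
\XX_s\le C\|\beta\|_{B^s_q}+C_{j_1}\|(u,h)(0)\|_{B^s_q}+C(\delta^{1/2}+2^{-j_1/2})\XX_s .
\]
Choose $j_1$ large and $\delta$ small.
\end{proof}

\section{The time-weighted estimate}\label{sec:5}

In this section $\Omega=\T\times\R$, and we return to Eulerian coordinates. Only $\eta$, $\sigma$ and $h$ remain functions of $y$. Put
\[
\bar u=\av{u^1},\qquad v=u-\bar ue_1,\qquad
E=\|v\|^2+\|\tb\|^2,\qquad \DD=\|\na v\|^2+\|b^2\|^2 .
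\]

\begin{proposition}\label{prop:decay}
If \eqref{boot} holds with $\delta$ sufficiently small, then for $t\le T$
\[
(1+t)^sE(t)+\int_0^t(1+\tau)^s\DD\,\mathrm d\tau\lesssim\XX_s^2,
\qquad \|b-\gamma(x_2)e_1\|\lesssim\|\tb\| .
\]
\end{proposition}

\begin{proof}
Here $\gamma$ means $\gamma(x_2)$. Let $\vartheta=x_2-\zeta=\eta\circ X^{-1}$. Then $\tb=\Gamma\na^\perp\vartheta$ and $b^2=\Gamma\p_1\vartheta$, and $\Gamma\simeq\gamma\simeq\xi$. Define
\[
\mu(t)=\|\na u\|_{L^\infty}+\|\p_1h\|+\|\sigma\|_{L^\infty}.
\]
By \eqref{sigma} with $s=1$, $\|\mu\|_{L^2(0,T)}\lesssim\delta$.

\medskip\noindent\textbf{Step 1: Preliminary bounds.}
Since $\av\eta=0$, we have $\|\vartheta\|\lesssim\|\sigma\|\lesssim\|b^2\|$. Recall that $\gamma'=\xi'+\beta'$, with $|\xi'|\le L$ and $\|\beta'\|_{L^2(\R)}\lesssim\delta$. The identity $\Gamma-\gamma=-\vartheta\int_0^1\gamma'(x_2-\lambda\vartheta)\,\mathrm d\lambda$ and the bound $|\p_2\vartheta|\le1/2$ give
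\[
\|\Gamma-\gamma\|\lesssim\|\vartheta\|+\|\vartheta\|_{L^2_{x_1}L^\infty_{x_2}}\lesssim\|\vartheta\|_{H^1}\lesssim\|\tb\| .
\]
This proves the second assertion. Next we claim that
\begin{equation}\label{mu}
\|\tb\|+\|\p_1\tb\|+\|\p_1\Gamma\|\lesssim\mu .
\end{equation}
Indeed, $\av\sigma=0$ and $\av J=1$, so $\sigma$ and $\ell$ vanish somewhere on each circle $\{y_2=c\}$. Hence $\|h\|\lesssim\|\p_1h\|$. For the second term, use $\p_{x_1}=\p_{y_1}-\sigma J^{-1}\p_{y_2}$ and $\|\tb\circ X\|_{H^1}\lesssim\delta$. For the third, use $\p_1\Gamma=-\gamma'(\zeta)\p_1\vartheta$, which gives $\|\p_1\Gamma\|\lesssim\|\sigma\|+\|\beta'\|_{L^2}\|\sigma\|_{L^\infty}$.

We also need the inequality
\begin{equation}\label{tri}
\Big|\int f_1f_2\,\p_1w\Big|\lesssim\|\na w\|\prod_{i=1}^2\|f_i\|^{1/2}\big(\|f_i\|+\|\p_1f_i\|\big)^{1/2}.
\end{equation}
For fixed $x_2$, the integral in $x_1$ is $O(\|f_1f_2\|_{\dot H^{1/2}(\T)}\|w\|_{\dot H^{1/2}(\T)})$. The second factor is $O(\|\na w\|)$ by the trace theorem. The first is $O\big(\prod_i\|f_i\|_{L^2(\T)}^{1/2}\|f_i\|_{H^1(\T)}^{1/2}\big)$, because $L^\infty\cap\dot H^{1/2}$ is an algebra. H\"older's inequality in $x_2$ gives \eqref{tri}.

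\medskip\noindent\textbf{Step 2: Removing the mean flow.}
Averaging \eqref{tb}, we find
\begin{equation}\label{mean}
\p_t\bar u-\p_2^2\bar u=\p_2\av{b^2\tb^1-v^2v^1}.
\end{equation}
Subtracting its energy identity from \eqref{energy} yields
\begin{equation}\label{E}
\tfrac12E'+\|\na v\|^2=\int\p_2\bar u\,(b^2\tb^1-v^2v^1)\lesssim\mu\sqrt{E\DD}.
\end{equation}

\medskip\noindent\textbf{Step 3: A test field.}
For $g\in L^2$, let $\chi[g]\in H^1$ be the solution of
\[
-\diver(\gamma^2\na\chi)=\gamma^2\p_1g,\qquad \av\chi=0 .
\]
Test this equation with $\chi/(\xi+L)^2$, and put $\omega=\gamma/(\xi+L)\simeq1$. Since $|\xi'|\le\xi+L$, the Poincar\'e inequality in $x_1$ gives
\[
\|\omega\na\chi\|^2\le2\|\omega\chi\|\|\omega\p_2\chi\|+\|\omega g\|\|\omega\p_1\chi\|
\le\frac1{2\pi}\|\omega\na\chi\|^2+\|\omega g\|\|\omega\na\chi\| .
\]
Thus $\|\na\chi[g]\|\lesssim\|g\|$.

Take $\chi=\chi[\vartheta]$ and $\varphi=\na^\perp\chi$. Then $\|\na\chi\|\le\|\na\p_1\chi\|\lesssim\|\p_1\vartheta\|$. The remaining second derivative is
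\[
\p_2^2\chi=-\p_1^2\chi-\p_1\vartheta-2\gamma^{-1}\gamma'\p_2\chi,
\]
and
\[
\|\gamma'\p_2\chi\|\le L\|\p_2\chi\|+\|\beta'\|_{L^2}\|\p_2\chi\|_{L^\infty_{x_2}L^2_{x_1}}
\lesssim\|\p_2\chi\|+\delta\|\p_2^2\chi\| .
\]
We also have $\p_t\vartheta=(1-\p_2\vartheta)v^2-u^1\p_1\vartheta$. It follows that
\begin{equation}\label{phi}
\|\varphi\|_{H^1}\lesssim\|b^2\|,\qquad \|\p_t\varphi\|\lesssim\|v\|+\|b^2\| .
\end{equation}

\medskip\noindent\textbf{Step 4: Dissipation of $b^2$.}
The field $\varphi$ is divergence free and $\av\varphi=0$. By \eqref{tb},
\[
\ddt(v,\varphi)=(v,\p_t\varphi)-(\na v,\na\varphi)+\int u\cdot(u\cdot\na\varphi)
-\int b^2\,\tb\cdot\p_2\varphi-\int b^1\tb\cdot\p_1\varphi .
\]
In the third term, the part quadratic in $\bar u$ integrates to zero. By \eqref{phi} and $\|v\|\le\|\na v\|$, the first four terms are therefore $O(\|\na v\|^2+\|\na v\|\|b^2\|+\delta\|b^2\|^2)$. In the last term we write
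\[
b^1\tb=\gamma^2\na^\perp\vartheta+a\tb,\qquad a=\tb^1+\Gamma-\gamma^2/\Gamma .
\]
By the choice of $\chi$,
\[
-\int\gamma^2\na^\perp\vartheta\cdot\p_1\varphi=\int\gamma^2\na\p_1\vartheta\cdot\na\chi=\|\gamma\p_1\vartheta\|^2\simeq\|b^2\|^2 .
\]
Step 1 gives $\|a\|\lesssim\|\tb\|$ and $\|a\|+\|\p_1a\|\lesssim\mu$. Hence \eqref{tri} and \eqref{mu} give $|\int a\tb\cdot\p_1\varphi|\lesssim\mu\sqrt{E\DD}$. Altogether,
\begin{equation}\label{vphi}
\ddt(v,\varphi)\ge c\|b^2\|^2-C\|\na v\|^2-C\mu\sqrt{E\DD}.
\end{equation}

\medskip\noindent\textbf{Step 5: The time weight.}
For a small constant $\nu>0$ and a large constant $C_1$, set
\[
\mathcal E(t)=\exp\Big(-C_1\int_0^t\mu^2\Big)\big(E-\nu(v,\varphi)\big).
\]
Then $\mathcal E\simeq E$, and \eqref{E} and \eqref{vphi} imply $\mathcal E'+c\DD\le0$. Since $\av{\xi\eta}=0$ and $\p_1(\xi\eta)=\xi\sigma$,
\[
\|\tb\|\lesssim\|\xi\na\eta\|\lesssim\|\xi\sigma\|_{H^1}\lesssim\|b^2\|^{1-1/s}\|\xi\sigma\|_{H^s}^{1/s}.
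\]
For a large constant $t_*$, Young's inequality therefore gives
\[
s(t_*+t)^{s-1}\mathcal E\le\frac c2(t_*+t)^s\DD+C\|\xi\sigma\|_{H^s}^2 .
\]
Thus
\[
\ddt\big((t_*+t)^s\mathcal E\big)+\frac c2(t_*+t)^s\DD\le C\|\xi\sigma\|_{H^s}^2 .
\]
By \eqref{sigma}, the time integral of the right-hand side is $O(\XX_s^2)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:6}

\subsection{Local existence and uniqueness}\label{sec:local}

Let $\xi$ be smooth and bounded with all its derivatives. For integers $n\ge3$, the Moser inequalities give
\[
\ddt\|(u,H)\|_{H^n}^2+\|\na u\|_{H^n}^2\le C_{n,\xi}\big(1+\|\na u\|_{L^\infty}+\|H\|_{L^\infty}^2\big)\|(u,H)\|_{H^n}^2 .
\]
By the Friedrichs method, data in $H^\infty$ have a local solution in $H^\infty$. It continues as long as $\int_0^t(\|\na u\|_{L^\infty}+\|H\|_{L^\infty}^2)$ is finite.

Uniqueness follows from the argument of Yudovich \cite{Yu}.

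\begin{lemma}\label{lem:uniq}
Under \eqref{xi}, two strong solutions with the same data coincide.
\end{lemma}

\begin{proof}
Let $(w,V)=(u-\hat u,b-\hat b)$ be their difference, and let $W=\|w\|^2+\|V\|^2$. Test the equations for $(w,V)$ with $(w,V)$ multiplied by a cutoff in $x_2$. The terms $b\cdot\na V$ and $b\cdot\na w$ combine into $b\cdot\na(w\cdot V)$. After integration by parts, they leave only the bounded component $b^2$ multiplied by the derivative of the cutoff. We may therefore remove the cutoff, and obtain
\[
\tfrac12W'+\|\na w\|^2\le C(1+\|\na\hat u\|_{L^\infty})W+C\int|\na\hat H||w||V| .
\]
For $r\ge4$ we have $\|w\|_{L^r}\le C\sqrt r\,\|w\|_{H^1}$. Since $\na\hat H$ is bounded in $L^2$ and $V$ in $L^\infty$, the last integral is at most $C\sqrt r\,\|w\|_{H^1}\|V\|^{1-2/r}$. Hence
\[
W'\le C(1+\|\na\hat u\|_{L^\infty})W+CrW^{1-2/r},
\]
with $C$ independent of $r$. As $W(0)=0$, this gives $W(t)\le(Ct)^{r/2}$. Letting $r\to\infty$, we see that $W=0$ on a fixed short interval, and we iterate.
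\end{proof}

\subsection{Global existence and stability}

\begin{proof}[Proof of Theorems~\ref{th:strip} and~\ref{th:plane}]
\textbf{Step 1: Smooth data and profiles.}
Assume the qualitative hypotheses of Section~\ref{sec:2}. The function $\vartheta=x_2-\zeta$ solves $\p_t\vartheta+u\cdot\na\vartheta=u^2$, so it lies in $H^\infty$ while the solution exists. The flux coordinates persist as long as \eqref{boot} holds, and $\XX_1$ is continuous in $T$.

Under \eqref{boot}, Lemma~\ref{lem:data} and Proposition~\ref{prop:unif} give $\XX_1\le CN_1$. If $CN_1\le\delta/2$, a continuity argument shows that \eqref{boot} holds on the whole interval of existence. It bounds $\na u$ in $L^2L^\infty$ and $H$ in $L^\infty L^\infty$, so the solution is global. Proposition~\ref{prop:unif} now gives
\begin{equation}\label{global}
\XX_s\lesssim N_s\qquad\text{on }[0,\infty).
\end{equation}

We transfer this bound to Eulerian coordinates. The inverse map is $X^{-1}(x)=(x_1,x_2-\vartheta)$, and $\na\vartheta=(J^{-1}\na\eta)\circ X^{-1}$. Lemma~\ref{lem:comp} for $X^{-1}$ gives $\|\na\vartheta\|_{B^s_q}\lesssim N_s+N_1\|\na\vartheta\|_{B^s_q}$, first for $s=1$ and then in general. Hence
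\[
\|f\circ X^{-1}\|_{B^s_q}\lesssim\|f\|_{B^s_q}+N_s\|f\|_{B^1_1}.
\]
We apply this to $u\circ X$, to $(\na_xu)\circ X$, and to
\[
H\circ X=\NN-\big(\xi(y_2+\eta)-\xi(y_2)\big)e_1 .
\]
On the strip, $\|\eta\|_{B^s_q}\lesssim\|\sigma\|_{B^s_q}$, so Lemma~\ref{lem:prod}(ii) gives \eqref{bound}. Proposition~\ref{prop:decay} gives \eqref{decay}. On the plane, the components of $Z$ are $u\circ X$ and coefficients of type $\NN$, so the bound in Theorem~\ref{th:plane} holds. Moreover, \eqref{kin} gives $\|\eta(t)\|_{L^2\cap L^\infty}\lesssim(1+t)N_1$, so $H$ is bounded in $B^s_q$ on bounded time intervals.

\medskip\noindent\textbf{Step 2: General data and profiles.}
Replace the data, including $\phi_0$, by their images under $S_n$. Replace $\xi$ by a mollification $\xi_n$ of $m+n\lambda((\xi-m)/n)$. Here $\lambda$ is smooth and nondecreasing, with $\lambda(z)=z$ for $z\le1$ and $\lambda$ constant for $z\ge2$. Then $\xi_n\to\xi$ in $C^1_{\mathrm{loc}}$, and \eqref{xi} holds for $\xi_n$ with $L$ replaced by $C(k,L)$. The bounds of Step 1 and of Lemma~\ref{lem:p} are thus uniform in $n$.

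On bounded time intervals, $(u_n,H_n)$ is bounded in $L^\infty H^1$, and its time derivative is bounded in $L^2L^2_{\mathrm{loc}}$. The functions $\eta_n$ are locally bounded and uniformly Lipschitz in $(t,y)$, the $\na\eta_n$ are bounded in $L^\infty H^1$, and the $\beta_n$ are bounded in $H^1(\R)$. Along a subsequence, $(u_n,H_n,\na\eta_n)$ converges in $C_tL^2_{\mathrm{loc}}$, and $(\eta_n,\beta_n)$ converges locally uniformly.

The limit is a strong solution, and it is unique by Lemma~\ref{lem:uniq}. The relations $b\circ X=\gamma e^\ell(1,\sigma)$, $\p_t\eta=u^2-u^1\sigma$ and, on the strip, $\av\eta=0$ pass to the limit. So $\gamma$ and $X$ are those of Section~\ref{sec:reform}. All the bounds above, as well as \eqref{low}, persist by weak lower semicontinuity.

\medskip\noindent\textbf{Step 3: Uniform convergence.}
We work in flux coordinates. By \eqref{global}, the series $\sum_j2^j\|\Delta_j(u,h)\|_{L^\infty(\R_+;L^2)}$ converges. To prove $\|(u,h)(t)\|_{L^\infty}\to0$, it therefore suffices to treat each block separately.

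On the strip, Proposition~\ref{prop:decay} gives $\|v\|+\|h\|\to0$. The average on the right of \eqref{mean} lies in $L^2(\R_+;L^2)$, so the energy inequality for the heat equation gives $\|\bar u(t)\|\to0$. Hence each block tends to zero. Since $|\eta|\le\|\sigma\|_{L^\infty}$ and $\gamma$ is uniformly continuous, \eqref{unif} follows.

On the plane, \eqref{sys} and Lemma~\ref{lem:p} show that $\p_t(u,h)\in L^2(\R_+;L^2)$. We also have $\p_1(u,h)\in L^2(\R_+;L^2)$. Thus $\|\Delta_j\p_1(u,h)\|^2$ belongs to $W^{1,1}(\R_+)$ and tends to zero. We conclude with the inequality $\|\Delta_jf\|_{L^\infty}^2\lesssim2^j\|\Delta_jf\|\|\Delta_j\p_1f\|$.
\end{proof}

\subsection{Rough velocities and large shear flows}

\begin{proof}[Proof of Theorem~\ref{th:large}]
We work in Eulerian coordinates. Let $U=(e^{t\p_2^2}f)e_1$. It belongs to $\tL^2B^1_1\cap\tL^1B^2_1$ on bounded intervals, and $\|U(t)\|_{B^1_1}\to0$. Fix $T_f\ge2$ such that $\|U(t)\|_{B^1_1}\le\epsilon_*/2$ for $t\ge T_f-1$. We first regularize $\xi$, $f$ and the data as in Step 2 above. This does not increase the norms of $U$.

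The difference $w=u-U$ satisfies
\begin{equation}\label{w}
\begin{aligned}
\p_tw-\Delta w+\na p&=\xi\p_1H+\xi'H^2e_1+H\cdot\na H-u\cdot\na w-w\cdot\na U,\\
\p_tH+u\cdot\na H&=\xi\p_1w-\xi'w^2e_1+H\cdot\na u .
\end{aligned}
\end{equation}
These equations also hold with $(w,U)$ replaced by $(u,0)$. On an interval $I=[t_0,t_1]$ with $|I|\le1$, put
\begin{gather*}
A_s[w]=\|w\|_{\tL^\infty B^{s-1}_q}+\|w\|_{\tL^1B^{s+1}_q},\qquad M_s=\|H\|_{\tL^\infty B^s_q},\\
\omega=|I|+\|(u,U)\|_{\tL^2B^1_1}+\|(u,U)\|_{\tL^1B^2_1}.
\end{gather*}
By interpolation, $A_s[w]$ also controls $\|w\|_{\tL^2B^s_q}$.

Apply the heat estimate to each block of the first equation in \eqref{w}, and the $L^2$ transport estimate to each block of the second. Use Lemma~\ref{lem:prod}(i) for the products. For $u\cdot\na H$, use Lemma~\ref{lem:weight}(iii) with $(\rho_1,\rho_2)=(1,\infty)$ when $j\ge3$, and the direct bound $\|u\cdot\na H\|_{L^1L^2}\lesssim\omega M_1$ when $j\le2$. If $M_1\le1$, we obtain
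\begin{align*}
A_1[w]&\lesssim\|w(t_0)\|_{B^0_1}+\omega(M_1+A_1[w]),&
M_1&\lesssim\|H(t_0)\|_{B^1_1}+A_1[w]+\omega M_1,\\
A_s[u]&\lesssim\|u(t_0)\|_{B^{s-1}_q}+\omega(M_s+A_s[u]),&
M_s&\lesssim\|H(t_0)\|_{B^s_q}+A_s[u]+\omega M_s .
\end{align*}
If $\omega$ is below a constant $\omega_0$, then $A_1[w]+M_1$ and $A_s[u]+M_s$ are bounded by a constant times the corresponding norms at $t_0$.

Divide $[0,T_f]$ into finitely many intervals on which $|I|+\|U\|_{\tL^2B^1_1}+\|U\|_{\tL^1B^2_1}\le\omega_0/4$. For small $\epsilon_f$, a continuity argument on each of them, together with the criterion of Section~\ref{sec:local}, extends the solution to $[0,T_f]$. On this interval,
\[
A_1[w]+M_1\le C_f\epsilon_f,\qquad
A_s[u]+M_s\le C_f\big(\|u_0\|_{B^{s-1}_q}+\|H_0\|_{B^s_q}\big).
\]
These bounds are uniform in the regularization. By the Aubin--Lions lemma, they give a strong solution on $[0,T_f]$ for the original data, with the same bounds.

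By Chebyshev's inequality, there is $t_0\in[T_f-1,T_f]$ at which $\|w(t_0)\|_{B^1_1}\lesssim A_1[w]$ and $\|u(t_0)\|_{B^s_q}\lesssim A_s[u]$. For small $\epsilon_f$, Theorem~\ref{th:strip} applies from time $t_0$. The profile $\gamma$ is unchanged, because the flux function is transported and each field line keeps its mean height. Lemma~\ref{lem:uniq} gives uniqueness.
\end{proof}

\section{Optimality of the space and of the rate}\label{sec:7}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(i) Let $\phi\in C_c^\infty(\{|x|<1/4\})$ equal $1$ near the origin. For an integer $n\ge1$ and $0<\varepsilon\le1$, set
\[
g_0=\frac{\xi(0)}n\sum_{j=1}^nx_2\,\phi(2^jx)-L|x|^2\phi(x/\varepsilon),\qquad H_0=\na^\perp g_0 .
\]
By scaling, $2^{2i}\|\Delta_i(x_2\phi(2^j\cdot))\|\lesssim2^{-|i-j|}$, and the last term of $g_0$ is $O(\varepsilon)$ in $B^2_{2,1}$. Therefore $\|H_0\|_{B^1_{2,r}}\lesssim\xi(0)n^{1/r-1}+\varepsilon$, which is arbitrarily small.

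Near the origin, $\psi_0=\int_0^{x_2}(\xi-\xi(0))+L|x|^2$ has a nondegenerate minimum. So there is a small disc-like domain $O$ bounded by a closed field line. Let $\Phi_t$ be the Lipschitz, area-preserving flow of a strong solution, lifted to $\R^2$. The Cauchy formula $b(t,\Phi_t)=(b_0\cdot\na)\Phi_t$ and the divergence theorem give
\[
\int_{\Phi_t(O)}b\,\mathrm dx=\int_O(b_0\cdot\na)\Phi_t\,\mathrm dx=0 .
\]
Hence
\[
|O|\inf g\le\int_{\Phi_t(O)}(g-b^1)\le|O|^{1/2}\|b-ge_1\| .
\]

(ii) Fix a nonzero $\phi\in C_c^\infty(-1,1)$. For large $\Lambda$ and small $\varepsilon$, take
\[
f=\phi(x_2)\cos(2\pi x_1)\cos(\Lambda x_2),\qquad u_0=0,\qquad H_0=\varepsilon\na^\perp f .
\]
Then $N_s\lesssim\varepsilon\Lambda^{s+1}$ and $\|\p_2f\|\simeq\Lambda$. By \eqref{low} and Lemma~\ref{lem:data}, $\|\na u\|_{L^2L^2}\lesssim\varepsilon\Lambda$.

Let $Q(t)=\int b^1\p_2f$, so that $|Q(0)|\simeq\varepsilon\Lambda^2$. The induction equation gives
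\[
Q'=\int\xi u^2\p_2^2f+\int(u^2H^1-u^1H^2)\p_2^2f .
\]
By \eqref{bound}, the second integral is at most $C_\Lambda\varepsilon^2$ in absolute value. Since $\p_2u^2=-\p_1u^1$, the first equals
\[
\int(\xi''u^2+2\xi'\p_2u^2)f+\int\xi\,\p_2u^1\,\p_1f .
\]
As $\av{u^2}=0$, this is $O(\|\na u\|)$, with a constant that depends on $\xi(0)$ but not on $\Lambda$. Thus
\[
|Q(t)-Q(0)|\le C\varepsilon\Lambda\sqrt t+C_\Lambda\varepsilon^2t .
\]
Given a large $t$, choose $\Lambda=C_2\sqrt t$ with $C_2$ a large constant, and then take $\varepsilon$ small. We get $|Q(t)|\gtrsim\varepsilon\Lambda^2$. Since $\av{\p_2f}=0$,
\[
\|b(t)-\gamma e_1\|\ge\frac{|Q(t)|}{\|\p_2f\|}\gtrsim\varepsilon\Lambda\gtrsim t^{-s/2}N_s .\qedhere
\]
\end{proof}

\appendix
\section{Littlewood--Paley estimates}\label{app}

For a Schwartz function $G$ on $\R^2$ and $j\ge0$, write $G_j=2^{2j}G(2^j\cdot)$. On the strip we convolve $G_j$ with periodic functions. By \eqref{xi}, $\xi(y_2)\lesssim(1+|y-y'|)\xi(y_2')$. Young's inequality and the mean value theorem therefore give, for $1\le a\le a'\le\infty$,
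\begin{equation}\label{kernel}
\begin{gathered}
\|\xi\,G_j*f\|_{L^{a'}}\lesssim2^{2j(1/a-1/a')}\|\xi f\|_{L^a},\qquad
\|[G_j*,\xi^2]f\|\lesssim2^{-j}\|\xi f\|,\\
\|\xi[G_j*,w]f\|\lesssim2^{-j}\|\na w\|_{L^\infty}\|\xi f\| .
\end{gathered}
\end{equation}
For each $n\ge1$ there are Schwartz functions $G^\alpha$ such that, if the spectrum of $f$ lies in $\{2^{j-1}\le|\lambda|\le2^{j+1}\}$, then
\begin{equation}\label{rep}
f=2^{-jn}\sum_{|\alpha|=n}G_j^\alpha*\p^\alpha f .
\end{equation}
For $j\ge1$ the operator $\Delta_j$ has a representation of the same form.

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
(i) The last three inequalities follow from \eqref{kernel} and \eqref{rep}. Let $n=k+1$, so that $|\p^\alpha\xi^{\pm1}|\lesssim\xi^{\pm1}$ for $|\alpha|\le n$. Apply \eqref{rep} to the block with the larger index and use Leibniz's rule. This gives
\[
\|\Delta_j(\xi\Delta_if)\|\lesssim2^{-n|i-j|}\|\xi\Delta_if\|,\qquad
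\|\xi\Delta_j(\xi^{-1}\Delta_if)\|\lesssim2^{-n|i-j|}\|\Delta_if\| .
\]
Since $r<n$, Young's inequality for sequences proves the equivalence. The same argument applies to multiplication by a function in $W^{n,\infty}$.

(ii) With $n=k+1$,
\[
[\Delta_j,\xi^2]=2^{-jn}\sum_{|\alpha|=n}\big(G_j^\alpha*[\p^\alpha,\xi^2]+[G^\alpha_j*,\xi^2]\p^\alpha\big),
\]
and $|\p^\alpha(\xi^2)|\lesssim\xi$ for $1\le|\alpha|\le n$. We use this formula for $i\le j$, and \eqref{kernel} directly for $i>j$. We obtain
\[
\|[\Delta_j,\xi^2]\Delta_ig\|\lesssim2^{-j}\min\{1,2^{-k(j-i)}\}\|\xi\Delta_ig\| .
\]
The sequence $i\mapsto2^{(j-i)(s-1)}\min\{1,2^{-k(j-i)}\}$ is bounded in $\ell^{q'}$, uniformly in $j$. Summing in $i$ proves (ii).

(iii) Split $f=S_{j-3}f+\sum_{i\ge j-2}\Delta_if$. In $[S_{j-3}f,\Delta_j]g$, only the blocks $\Delta_ig$ with $|i-j|\le2$ contribute, and we use the last bound in \eqref{kernel}. For $i\ge j-2\ge1$, the first bound in \eqref{kernel} gives
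\[
\|\xi\,\Delta_if\,\Delta_jg\|+\|\xi\Delta_j(g\,\Delta_if)\|\lesssim2^j\|\Delta_if\|\|\xi g\| .
\]
Consequently,
\[
\|\xi[f,\Delta_j]g\|\lesssim2^{-j}\|\na f\|_{L^\infty}\sum_{|i-j|\le2}\|\xi\Delta_ig\|
+\|\xi g\|\sum_{i\ge j-2}2^{j-i}\|\Delta_i\na f\| .
\]
H\"older's inequality in time and summation in $j$ finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prod}]
(i) We use Bony's decomposition
\[
fg=\sum_{i\ge3}S_{i-3}f\,\Delta_ig+\sum_{i\ge0}\Delta_if\,S_{i+2}g .
\]
The terms of the first sum have spectra in dyadic annuli, and give the first term of the estimate. In the second sum, only the indices $i\ge j-5$ contribute to $\Delta_j$. If $r=s$, we bound each term by $\|\Delta_if\|\|g\|_{L^\infty}$. If $r=s-1$, Bernstein's inequality from $L^1$ to $L^2$ gives the bound $2^j\|\Delta_if\|\|g\|$. In both cases the sum converges because $s>0$.

(ii) The Gagliardo--Nirenberg inequality gives the Moser estimate $\|\Phi(\cdot,f)\|_{H^n}\lesssim\|f\|_{H^n}$, which is the case $s=n$. In general, write $\Phi(\cdot,f)=(\Phi(\cdot,f)-\Phi(\cdot,S_jf))+\Phi(\cdot,S_jf)$. Then
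\[
\|\Delta_j\Phi(\cdot,f)\|\lesssim\|f-S_jf\|+2^{-jn}\|S_jf\|_{H^n}
\lesssim\sum_i\min\{1,2^{-n(j-i)}\}\|\Delta_if\| .
\]
Take the supremum in time and sum, using $0<s<n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Composition with the bi-Lipschitz map $X$ is bounded on $L^2$ and $H^1$, hence on $H^{1/2}$. Bony's decomposition gives $\|ag\|_{H^{1/2}}\lesssim\|a\|_{B^1_1}\|g\|_{H^{1/2}}$. By the chain rule, composition is therefore bounded on $H^{3/2}$, with norm $O(1+\|\na\eta\|_{B^1_1})$. Real interpolation with $L^2$ proves the lemma for $1\le s\le3/2$.

For $s>3/2$, the chain rule and Lemma~\ref{lem:prod}(i) give
\[
\|f\circ X\|_{H^s}\lesssim\|f\|+\|(\na f)\circ X\|_{H^{s-1}}+\|\na\eta\|_{H^s}\|\na f\| .
\]
This suffices if $s\le5/2$. If $s>5/2$, induction bounds the middle term by $\|f\|_{H^s}+\|f\|_{B^2_1}\|\na\eta\|_{H^{s-1}}$. With $\lambda=1/(s-1)$, interpolation gives
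\[
\|f\|_{B^2_1}\|\na\eta\|_{H^{s-1}}\lesssim
\big(\|f\|_{B^1_1}\|\na\eta\|_{H^s}\big)^{1-\lambda}\big(\|f\|_{H^s}\|\na\eta\|_{B^1_1}\big)^\lambda,
\]
and Young's inequality completes the proof.
\end{proof}

\end{document}
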